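\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\BDD}{\textsc{Bounded-Degree Deletion}}
\newcommand{\PeqNP}{\ensuremath{\mathrm{P}=\mathrm{NP}}}

\title{The Generalized Nemhauser--Trotter Theorem:\\
A Short Proof for $d\le 1$ and an Obstruction for $d\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fellows, Guo, Moser, and Niedermeier (STACS 2009) stated a local optimization
theorem for \BDD{} which, for every fixed degree bound~$d$, leaves a number of
vertices linear in the optimum. Their journal version weakened the bound for
$d\ge2$, and Xiao later published a proof of the linear bound for all~$d$.

We give a short proof of the theorem, with its original constant and running
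time, for $d\le1$. We do not prove it for $d\ge 2$. Instead we show that
\emph{for each $d\ge2$ the theorem implies} \PeqNP, whatever the constant and
the polynomial running time, and we locate the gap in both published proofs.
As a substitute valid for all~$d$, we give a short proof of local optimization
with $k\cdot2^{O(\sqrt{\log k})}$ remaining vertices, where $k$ is the optimum.
\end{abstract}

\section{Introduction}

The theorem of Nemhauser and Trotter~\cite{NT75} settles part of a
\textsc{Vertex Cover} instance in polynomial time: some vertices are taken,
some are discarded, and at least half of the others are needed in any cover of
what is left. Fellows, Guo, Moser, and Niedermeier~\cite{FGMN09} proposed an
extension to \BDD. Fix an integer $d\ge0$. Call a vertex set~$S$ a
\emph{solution} of a graph~$G$ if all degrees in $G-S$ are at most~$d$, and
write $\opt(G)$ for the least size of a solution. Their main theorem makes the
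following assertion.

\medskip\noindent
\textbf{BDD-DR statement for $d$ \cite[Theorem~2]{FGMN09}.}
\emph{Given a graph $G$ with $n$ vertices and $m$ edges, time
$O(n^{5/2}m+n^3)$ suffices to find disjoint vertex sets $A$ and $B$ such that
$G':=G-(A\cup B)$ satisfies:
\begin{enumerate}
\item[(P1)] adding $A$ to any solution of $G'$ gives a solution of $G$;
\item[(P2)] some minimum solution of $G$ contains $A$;
\item[(P3)] $|V(G')|\le c_d\cdot\opt(G')$, where $c_d:=d^3+4d^2+6d+4$.
\end{enumerate}}

\paragraph{Motivation.}
The statement yields a problem kernel with linearly many vertices, but its
history is uneven. The proof in~\cite{FGMN09} is known to be incomplete
(see~\cite{Xiao17}). The journal version~\cite{FGMN11} keeps (P3) for $d\le1$
and replaces it by a bound $O(\opt(G')^{1+\varepsilon})$ for $d\ge2$.
Xiao~\cite{Xiao17} then claimed the linear bound for all~$d$, with constant
$d^3+4d^2+5d+3$ and with (P1) required only of minimum solutions. We know of no
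later proof, nor of any correction. These arguments repeatedly repair a
crown-like structure and count the vertices lost in the repairs. Our aim was
to do without this analysis.

\paragraph{Our results.}
For $d\le1$ this is possible. One minimum cut per reduction step is enough, and
nothing has to be repaired.

\begin{theorem}\label{thm:small}
The BDD-DR statement holds for $d\in\{0,1\}$, even with running time
$O(n^2m+n^2)$.
\end{theorem}

For $d\ge2$ we fall short of the statement, and so must every proof unless
\PeqNP.

\begin{theorem}\label{thm:hard}
Fix $d\ge2$ and $c\ge1$. Suppose that a polynomial-time algorithm finds, in
every graph~$G$, a set of at most $c\cdot\opt(G)$ vertices that contains a
minimum solution. Then \PeqNP. In particular, for each $d\ge2$, both the BDD-DR
statement and Theorem~3 of~\cite{Xiao17} imply \PeqNP.
\end{theorem}

Section~\ref{sec:gap} identifies the faulty step in the two proofs. It also
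shows, with no complexity assumption, that the two algorithms miss their
claimed guarantees. What we can prove for all~$d$ is the following sharpening
of the bound in~\cite{FGMN11}.

\begin{theorem}\label{thm:all}
For every fixed $d$, the BDD-DR statement holds if {\rm(P3)} is replaced by
$|V(G')|\le k\cdot2^{O(\sqrt{\log(k+1)})}$, where $k=\opt(G')$.
\end{theorem}

Several ingredients come from earlier work. The outer loop of our algorithm and
its use of a maximal star packing are from~\cite{FGMN09}.
Lemma~\ref{lem:expansion} is a known form of the expansion
lemma~\cite{PS06,Tho10,FLLSTZ19}. Applying it to connected components is
standard; see the crowns of Prieto and Sloper~\cite{PS06} or,
recently,~\cite{KK26}. As we recall it, the proof in~\cite{FGMN11} uses stars
with about $k^{\varepsilon}$ leaves during about $1/\varepsilon$ rounds, and
our proof of Theorem~\ref{thm:all} is a streamlined form of that idea. The
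proof of Theorem~\ref{thm:hard} uses the textbook reduction from satisfiability
to independent set, and it prunes a self-reduction tree as in work on selective
and approximable sets~\cite{Sel79,BKS95}. We believe that
Theorem~\ref{thm:hard} and the graph behind it are new.

\section{Preliminaries}

Graphs are finite and simple. Constants hidden in $O$-notation may depend
on~$d$. For a vertex set~$Z$, we denote by $N_G(Z)$ the set of its neighbors
outside~$Z$, and $N_G[Z]:=Z\cup N_G(Z)$. A \emph{star} always means a subgraph
$K_{1,d+1}$, not necessarily induced. Thus the solutions are the sets meeting
every star. A pair $(A,B)$ of disjoint vertex sets is \emph{locally optimal} if
it satisfies (P1) and (P2).

\begin{lemma}\label{lem:compose}
Let $(A,B)$ be locally optimal for $G$, and let $G'=G-(A\cup B)$. Then
$A\cup S'$ is a minimum solution of $G$ for every minimum solution $S'$ of
$G'$. If $(C,D)$ is locally optimal for $G'$, then $(A\cup C,B\cup D)$ is
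locally optimal for~$G$.
\end{lemma}

\begin{proof}
A minimum solution of $G$ containing $A$ restricts to a solution of $G'$, so
$|A|+\opt(G')\le\opt(G)$. With (P1), this gives the first claim. For the second
claim, apply (P1) twice, and obtain (P2) from the first claim with
$S'\supseteq C$.
\end{proof}

\begin{lemma}\label{lem:idle}
Let $C$ and $D$ be disjoint vertex sets such that no star of $G-C$ meets~$D$.
Then $(C,D)$ satisfies {\rm(P1)}, and $(S\setminus D)\cup C$ is a solution of
$G$ whenever $S$ is.
\end{lemma}

\begin{proof}
Every star of $G$ meets $C$ or lies in $G-(C\cup D)$.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $J$ be a bipartite graph with sides $X$ and $W$, with $n$ vertices and $m$
edges, and let $\ell\ge1$ be an integer. In time $O(nm+n)$ one can find
$F\subseteq X$ such that $|N_J(F)|\le\ell|F|$ and every vertex of
$X\setminus F$ can be assigned $\ell$ of its neighbors in $W\setminus N_J(F)$,
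with no vertex assigned twice.
\end{lemma}

\begin{proof}
Let $F$ maximize $\ell|F|-|N_J(F)|$. Comparison with $\emptyset$ gives
$|N_J(F)|\le\ell|F|$. For $Z\subseteq X\setminus F$, comparison with $F\cup Z$
gives $|N_J(Z)\setminus N_J(F)|\ge\ell|Z|$. Hall's theorem, applied to $\ell$
copies of each vertex of $X\setminus F$, yields the assignment.

To find $F$, join a source to $X$ by arcs of capacity~$\ell$, direct the edges
of $J$ towards $W$ with infinite capacity, and join $W$ to a sink by arcs of
capacity~$1$. The cheapest cut whose source side meets $X$ in $F$ has capacity
$\ell|X\setminus F|+|N_J(F)|$, so a minimum cut provides~$F$. It is found with
at most $\min\{n,m\}$ augmentations, each taking time $O(n+m)$.
\end{proof}

We write $\mathbf{expand}(J,\ell)$ for this set~$F$.

\section{Local Optimization by Minimum Cuts}

This section proves Theorems~\ref{thm:small} and~\ref{thm:all}. As usual, they
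give kernels: replace an instance $(G,k)$ by $(G',k-|A|)$, and reject if
$|A|>k$ or $G'$ exceeds the size bound.

\begin{corollary}
\BDD{} with solution size $k$ has a kernel with at most $c_dk$ vertices for
$d\le1$, and one with $k\cdot2^{O(\sqrt{\log(k+1)})}$ vertices for every
fixed~$d$.
\end{corollary}

\subsection{The Algorithm}

The algorithm is shown in Figure~\ref{fig:alg}. Each pass starts from the
vertex set $X$ of a maximal family of disjoint stars, which a greedy scan finds
in linear time. With $Y:=V(G)\setminus X$, we have
\begin{equation}\label{eq:witness}
|X|\le(d+2)\opt(G)\qquad\text{and}\qquad
G[Y]\text{ has no degree above }d.
\end{equation}
The pass then selects $C\subseteq X$ to be taken and $D\subseteq Y$ to be
discarded. If $d\le1$, the components of $G[Y]$ are tiny, and Procedure
\textbf{components} keeps or discards them whole. For general~$d$, Procedure
\textbf{layers} keeps a growing part of~$Y$. Each of its rounds divides the
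number of wrongly chosen vertices in $C_j$ by at least~$2^r$, until none is
left.

\begin{figure}[t]
\hrule\medskip
\textbf{Algorithm reduce}$(G)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $A\gets\emptyset$; $B\gets\emptyset$
\item $X\gets$ vertex set of a maximal family of disjoint stars;
      $Y\gets V(G)\setminus X$
\item $(C,D)\gets\mathbf{components}(G,X,Y)$ for Theorem~\ref{thm:small}, or
      $\mathbf{layers}(G,X,Y)$ for Theorem~\ref{thm:all}
\item \textbf{if} $C\cup D=\emptyset$ \textbf{then return} $(A,B)$
\item add $C$ to $A$ and $D$ to $B$; delete $C\cup D$ from $G$; repeat from
      line~2
\end{enumerate}
\textbf{Procedure components}$(G,X,Y)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $J\gets$ bipartite graph joining each $x\in X$ to the components of
      $G[Y]$ in which $x$ has a neighbor
\item $F\gets\mathbf{expand}(J,d+1)$
\item \textbf{return} $C=X\setminus F$ and the union $D$ of the components
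      outside $N_J(F)$
\end{enumerate}
\textbf{Procedure layers}$(G,X,Y)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $r\gets\lceil\sqrt{\log_2(|X|+1)}\,\rceil$; $\ell\gets d+2^r$;
      $C_0\gets X$; $D_0\gets Y$
\item \textbf{for} $j=1,\dots,r$ \textbf{do}
\item \quad $J_j\gets$ bipartite graph of the edges between $X$ and $D_{j-1}$;
      $F_j\gets\mathbf{expand}(J_j,\ell)$
\item \quad $R_j\gets(Y\setminus D_{j-1})\cup N_{J_j}(F_j)$;
      $C_j\gets X\setminus F_j$; $D_j\gets Y\setminus N_{G[Y]}[R_j]$
\item \textbf{return} $(C_r,D_r)$
\end{enumerate}
\hrule
\caption{The reduction algorithm and its two alternative procedures.}
\label{fig:alg}
\end{figure}

\subsection{Running Time and Correctness}

\begin{lemma}\label{lem:components}
For $d\le1$, Procedure {\bf components} returns a locally optimal pair $(C,D)$
with $|Y\setminus D|\le(d+1)^2|X|$.
\end{lemma}

\begin{proof}
The set $D$ has no neighbor in $F$. It is therefore a union of components of
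$G-C$, all without stars, and Lemma~\ref{lem:idle} gives (P1). Each $x\in C$ is
assigned $d+1$ components of its own inside~$D$. Picking a neighbor of $x$ in
each of them gives $|C|$ disjoint stars in $G[C\cup D]$. Hence a minimum
solution $S$ has at least $|C|$ vertices in $C\cup D$, and the solution
$(S\setminus D)\cup C$ is minimum too. This is (P2). Finally, $Y\setminus D$
consists of at most $(d+1)|F|$ components. Since $d\le1$, each has at most
$d+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
There are at most $n+1$ passes, each taking time $O(nm+n)$. The output is
locally optimal by Lemmas~\ref{lem:compose} and~\ref{lem:components}. The last
pass runs on $G'$ and has $D=\emptyset$, so by~\eqref{eq:witness}
\[
|V(G')|=|X|+|Y|\le\bigl(1+(d+1)^2\bigr)(d+2)\opt(G')=c_d\cdot\opt(G').
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:layers}
For every $d$, Procedure {\bf layers} returns a locally optimal pair
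$(C_r,D_r)$ with $|Y\setminus D_r|\le r(d+1)^r\ell|X|$.
\end{lemma}

\begin{proof}
We first show that no star of $G-C_j$ meets $D_j$. For $j=0$ there is no such
star at all. For $j\ge1$, a star of $G-C_j$ meets $X$, and it does so in~$F_j$.
All neighbors of $F_j$ in $Y$ lie in $R_j$, so the center of the star lies in
$F_j\cup R_j$. In both cases its vertices in $Y$ lie in $N_{G[Y]}[R_j]$, as
required.

Lemma~\ref{lem:idle} now gives (P1). It also shows that every minimum solution
$S$ satisfies $|S\cap D_j|\le|C_j\setminus S|$ for all~$j$. For $j\ge1$, each
vertex of $C_j\setminus S$ is assigned $\ell$ neighbors of its own in
$D_{j-1}$, and at least $\ell-d=2^r$ of them must belong to~$S$. Thus
\[
2^r\,|C_j\setminus S|\le|S\cap D_{j-1}|\le|C_{j-1}\setminus S|.
\]
It follows that $|C_r\setminus S|\le|X|/2^{r^2}<1$, which proves (P2). The size
bound follows by induction from
$|Y\setminus D_j|\le(d+1)|R_j|\le(d+1)(|Y\setminus D_{j-1}|+\ell|X|)$.
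\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
There are at most $n+1$ passes, each taking time $O((nm+n)\sqrt{\log n})$,
which is within the bound. The output is locally optimal by
Lemmas~\ref{lem:compose} and~\ref{lem:layers}. In the last pass
$D_r=\emptyset$ and $|X|\le(d+2)k$. Hence
$|V(G')|\le(1+r(d+1)^r(d+2^r))(d+2)k$ with $r=O(\sqrt{\log(k+1)})$.
\end{proof}

\section{The Obstruction for $d\ge2$}

From now on $d\ge2$. We build a graph in which the union of all minimum
solutions is far larger than the optimum. We then attach formulas to it, so
that a small set containing a minimum solution reveals a formula that may be
discarded.

It is convenient to give each vertex $v$ a \emph{capacity} $b(v)\in\{0,2\}$. A
solution of a graph $G$ with capacities is a set $S$ such that every
$v\notin S$ has at most $b(v)$ neighbors outside~$S$. We say that the vertices
outside $S$ \emph{survive}. Let $G^+$ be the ordinary graph obtained by
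attaching $d-b(v)$ new leaves to each~$v$. Every solution of $G$ is a solution
of $G^+$. Conversely, a solution of $G^+$ becomes a solution of $G$ when each
new leaf in it is replaced by its neighbor. Hence $\opt(G^+)=\opt(G)$, and a
vertex of $G$ lies in some minimum solution of $G^+$ if and only if it lies in
some minimum solution of~$G$.

\subsection{The Construction}

Fix an integer $h\ge2$ and put $M:=h^h$. A \emph{point} is a tuple
$q=(q_0,\dots,q_h)$ with $q_0=1$ and $q_1,\dots,q_h\in\{1,\dots,h\}$. A
\emph{$j$-line} is a maximal set of points that agree outside coordinate~$j$.
So there are $M$ points, the $0$-lines are the single points, and for each
$j\ge1$ there are $M/h$ $j$-lines. The graph $H$ has three kinds of vertices.

\begin{description}
\item[Paths.] For each point $q$ there is a path
$y_{-1}(q),y_0(q),\dots,y_{h+1}(q)$. Its vertices have capacity~$2$.

\item[Hubs.] For $0\le j\le h$, each $j$-line has a \emph{hub of level~$j$}. It
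has capacity~$2$ and is adjacent to $y_j(q)$ for all points $q$ of the line. We
write $x_j(q)$ for the hub of the $j$-line through~$q$. There are $2M$ hubs.

\item[Switches.] For $1\le i,a\le h$, let
\[
\Gamma_{i,a}:=\{x_j(q): j\in\{i-2,i-1\},\ j\ge0,\ q_i=a\}.
\]
Coordinate $i$ is constant on $j$-lines with $j<i$. Hence
$\Gamma_{i,1},\dots,\Gamma_{i,h}$ partition the hubs of levels $i-2$ and $i-1$
into classes of a common size~$g_i$. For each $i$, add $g_i$ disjoint cliques,
each consisting of $h$ \emph{switches} labeled $(i,1),\dots,(i,h)$. Every
switch labeled $(i,a)$ has capacity~$0$ and is joined to all
of~$\Gamma_{i,a}$.
\end{description}

Each level of hubs is used by at most two values of $i$, so
$\sum_i hg_i\le4M$. Put
\[
k:=2M+(h-1)\sum_{i=1}^hg_i\le6M,\qquad
U:=\{y_{j+1}(q):0\le j\le h,\ q\text{ a point}\}.
\]
Then $|U|=(h+1)M$.

The idea is as follows. By default all hubs are deleted. If all but one of the
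neighbors of a hub are deleted anyway, we may spare the hub and instead delete
the next vertex on the path of its remaining neighbor. Repeated exchanges of
this kind carry a deletion to any vertex of~$U$. The switches ensure that the
exchanges never produce a net saving.

\subsection{Correctness}

\begin{lemma}\label{lem:H}
We have $\opt(H)=k$, and every vertex of $U$ lies in a minimum solution of~$H$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $S$ be a minimum solution. Suppose that, for some $i$,
it contains all switches labeled $(i,\cdot)$. Then replace the $g_i$ switches
labeled $(i,1)$ by the $g_i$ hubs of $\Gamma_{i,1}$. The restored switches have
no surviving neighbors, so we again have a minimum solution. We may therefore
assume that there is a point $p$ such that, for every $i\ge1$, some switch
labeled $(i,p_i)$ survives. As switches have capacity~$0$, the set $S$ contains
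every $\Gamma_{i,p_i}$ and at least $h-1$ switches of every clique.

Write each surviving hub as $x_j(q)$, where $q$ is the unique point of its line
with $q_j=p_j$. The vertex $y_j(q)$ has capacity~$2$ and the three neighbors
$x_j(q)$ and $y_{j\pm1}(q)$. So $S$ meets the triple
$\{y_{j-1}(q),y_j(q),y_{j+1}(q)\}$. If the triples of two surviving hubs
intersected, the hubs would be $x_j(q)$ and $x_i(q)$ with $j<i\le j+2$ and
$q_i=p_i$. But then $x_j(q)\in\Gamma_{i,p_i}\subseteq S$, a contradiction.
Thus $S$ contains a separate path vertex for each surviving hub, and
$|S|\ge k$.

\emph{Solutions of size $k$.} Fix any point $p$. For $0\le j\le h$, let
\[
T_j:=\{q: q_i=p_i\text{ for all }i\le j,\text{ and }
          q_i\ne p_i\text{ for all }i>j\}.
\]
Start with all hubs and all switches except those with a label $(i,p_i)$. For
every $j$ and every $q\in T_j$, replace $x_j(q)$ by $y_{j+1}(q)$. Call the
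result~$S_p$. A $j$-line contains at most one point of $T_j$, so $|S_p|=k$. We
check the capacities.
\begin{enumerate}
\item A surviving switch, labeled $(i,p_i)$, has no surviving neighbor. Indeed,
the rest of its clique is deleted, and every surviving hub $x_j(q)$ with $j<i$
has $q_i\ne p_i$.
\item Consider a surviving hub $x_j(q)$, where $q\in T_j$. Every other point
$q'$ of its line lies in $T_{j-1}$ (for $j=0$ there is none), so
$y_j(q')\in S_p$. Together with item~1, this shows that only $y_j(q)$ can be a
surviving neighbor of the hub.
\item A surviving path vertex $y_j(q)$ can exceed its capacity only if its hub
and both its path neighbors survive. But if the hub survives, then $q\in T_j$
by item~2, and so $y_{j+1}(q)\in S_p$.
\end{enumerate}
Hence $S_p$ is a minimum solution. Given $y_{j+1}(q)\in U$, choose $p$ to agree
with $q$ exactly in the coordinates $0,\dots,j$. Then $q\in T_j$ and
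$y_{j+1}(q)\in S_p$.
\end{proof}

\begin{lemma}\label{lem:discard}
Assume the hypothesis of Theorem~\ref{thm:hard}. Then there are a constant $t$
and a polynomial-time algorithm that, given $t$ CNF formulas, names one of them
that is not the only satisfiable one.
\end{lemma}

\begin{proof}
Take $H$, $U$, and $k$ for the constant $h=\lceil24c\rceil$, and let $t:=|U|$.
Then $t>24cM\ge4ck$. Index the formulas as $\varphi_u$ with $u\in U$, and let
$r_u$ be the number of clauses of~$\varphi_u$.

For each $u$ we build a graph $Q_u$ with all capacities~$0$. It has a vertex
for every occurrence of a literal in $\varphi_u$. Two occurrences are adjacent
if they share a clause or are complementary. Add a vertex~$z_u$. Then add $r_u$
pairwise nonadjacent vertices, and join them to $z_u$ and to all occurrences.
These $r_u$ vertices form an independent set avoiding~$z_u$. Any larger
independent set consists of $z_u$ and one occurrence from each clause, and such
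a set exists if and only if $\varphi_u$ is satisfiable.

Let $w:=\sum_u|V(Q_u)|$ and $N:=w+2d$. Form $G$ from all the $Q_u$ and $N$
disjoint copies of $H$ by joining each $z_u$ to the $N$ copies of~$u$. Deleting
all the $Q_u$ and a minimum solution in each copy of $H$ shows that
$\opt(G)\le w+Nk\le2Nk$. Run the assumed algorithm on~$G^+$. Its output $K$ has
at most $2cNk<tN/2$ vertices. So for some $u\in U$, more than $N/2\ge d$ copies
of $u$ lie outside~$K$. We name this~$\varphi_u$.

A minimum solution of $G^+$ inside $K$ avoids more than $d$ neighbors of $z_u$,
and therefore contains~$z_u$. Hence some minimum solution $S$ of $G$
contains~$z_u$. Suppose that $\varphi_u$ is the only satisfiable formula. The
survivors in each $Q_v$ are independent, so there are at most $r_v$ of them;
for $v=u$ this holds because $z_u\in S$. Also, $S$ has at least $k$ vertices in
each copy of~$H$. Thus
\[
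|S|\ge Nk+w-\sum_{v\in U}r_v.
\]
Now consider another choice. In every copy of $H$, delete a minimum solution
containing~$u$, which exists by Lemma~\ref{lem:H}. In $Q_u$, keep only an
independent set of size $r_u+1$. In every other $Q_v$, keep only an independent
set of size $r_v$ avoiding~$z_v$. No edge between a graph $Q_v$ and a copy of
$H$ survives. So we have a solution of size $Nk+w-\sum_vr_v-1$, contradicting
the minimality of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
To decide whether a CNF formula $\varphi$ is satisfiable, keep a list of
formulas, initially just~$\varphi$. Process the variables one by one. For each
variable, first replace every formula on the list by its two restrictions.
Then, as long as the list has at least $t$ entries, apply
Lemma~\ref{lem:discard} to $t$ of them and remove the one that is named. At all
times, the list has a satisfiable entry if and only if $\varphi$ is
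satisfiable. It never has more than $2t$ entries, and no entry is longer
than~$\varphi$. At the end no variables remain, and we evaluate the entries.
Hence \PeqNP.

For the last sentence of the theorem, let $(A,B)$ be as in the BDD-DR statement
and let $S'$ be a minimum solution of~$G'$. Then $A\cup S'$ is a minimum
solution of $G$ by Lemma~\ref{lem:compose}, and $|V(G')|\le c_d|S'|$ by (P3).
Theorem~3 of~\cite{Xiao17} asserts these two facts directly, with a smaller
constant. In either case $A\cup V(G')$ contains a minimum solution and has at
most $|A|+c_d|S'|\le c_d\cdot\opt(G)$ vertices.
\end{proof}

\subsection{The Gap in the Earlier Proofs}\label{sec:gap}

Both earlier algorithms shrink a candidate set $C\subseteq X$. Along the way,
they exclude from $Y$ the neighbors of $X\setminus C$ and neighbors of those
neighbors. The analyses charge each vertex $x$ leaving $C$ for $d+1$ newly
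excluded neighbors and for their neighbors in~$Y$. However, $x$ may also have
many neighbors that were excluded earlier, only because they were at distance
two from $X\setminus C$. Their neighbors may now have to be excluded as well,
and nobody is charged for them. For $d\le1$ no such further vertices exist. For
$d\ge2$ the effect can travel along long paths of~$G[Y]$.

In~\cite{FGMN09}, these vertices are missing from the displayed formula for
$F^Y_{j+1}$ in the proof of Lemma~8. In~\cite{Xiao17}, they invalidate the
inclusion $N_{I'}(B)\subseteq N(Y_i)\cap I'$ in the proof of Lemma~9.

This is a failure of the algorithms themselves, even if \PeqNP. Both are
designed to return pairs $(A,B)$ such that $G[A\cup B]$ contains $|A|$ disjoint
stars and $\opt(G)=|A|+\opt(G')$. Any solution of $G$ has at least $|A|$
vertices in these stars and at least $\opt(G')$ vertices in~$G'$. A minimum
solution therefore has no other vertices. If (P3) held, the union of all
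minimum solutions would have at most
\[
(d+2)|A|+c_d\cdot\opt(G')\le c_d\cdot\opt(G)
\]
vertices. By Lemma~\ref{lem:H}, this is false for $G=H^+$ with $h=6c_d$.

\section{Conclusion}

Assuming $\mathrm{P}\ne\mathrm{NP}$, the BDD-DR statement holds exactly for
$d\in\{0,1\}$, and there it follows from Hall's theorem applied to components.
For $d\ge2$, a factor $2^{O(\sqrt{\log k})}$ in (P3) can be achieved but a
constant cannot. We have not determined the best factor.
Theorem~\ref{thm:hard} does not exclude linear-vertex kernels whose rules
rewrite the graph. A linear-vertex kernel for $d=2$ is reported
in~\cite{CFF10}. For $d\ge3$, the only derivations we know go through the
statements refuted here, so we regard the existence of such a kernel as open.

\end{document}
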